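\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\F{\mathbb F}
\def\E{\mathbb E}
\def\Gr{\mathbf G}
\def\M{\mathsf M}
\def\a{\alpha}
\def\d{\delta}
\def\eps{\varepsilon}
\def\cov{{\rm cov}}
\def\un{{\rm un}}
\def\err{{\rm err}}
\def\ov{\overline}

\title{On universal sets and multiple recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it\small
We extend Ruzsa's covering lemma to Szemer\'edi's theorem and to its multidimensional and polynomial versions. If a configuration occurs with density $\d$, then polynomially many (in $1/\d$) translates of the set of its differences cover the group. It follows that the largest possible covering number is polynomially equivalent to the Szemer\'edi number. We also answer two questions of Shkredov, on higher difference sets and on ratio sets.
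}

\section{Introduction}

Let $\Gr$ be an abelian group and $D\subseteq\Gr$. The {\it covering number} $\cov(D)$ is the least size of a set $X$ with $D+X=\Gr$. By Ruzsa's covering lemma \cite{Ruzsa} (see \cite{ST} for the integers), every set $A$ of density $\a$ satisfies
\begin{equation}\label{f:Ruzsa}
\cov(A-A)\le\a^{-1}\,.
\end{equation}
Shkredov \cite{Sh} connected such bounds with the universal sets of \cite{ABS}. Write $\un(U)$ for the largest $K$ such that $U$ contains a translate of every $K$--element set. He observed that
\begin{equation}\label{f:cov_un}
\cov(D)=\un(D^c)+1\,,
\end{equation}
extended \eqref{f:Ruzsa} to all sumsets of dense sets at the cost of a logarithm, and proposed universality as a combinatorial substitute for Fourier uniformity.

The set $A-A$ consists of the differences of two--term progressions in $A$. Our subject is the set
\[
D_k(A)=\{x\in\Gr ~:~ A\cap(A-x)\cap\dots\cap(A-(k-1)x)\ne\emptyset\}\,,\qquad k\ge3\,.
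\]
Here the picture changes. A dense Fourier uniform set can miss $D_3(A)$, and no bounded number of independent random translates of $D_3(A)$ need cover the group, see Example \ref{e:quadric}.

Nevertheless, $\cov(D_k(A))$ is known to be bounded in terms of $k$ and $\a$. Syndeticity goes back to Furstenberg \cite{Fu}, and uniform versions come from the IP Szemer\'edi theorem \cite{FK}. Jamneshan and Pan \cite{JP} obtained a bound that is uniform in the group and holds for popular differences. They use ultraproducts and give no estimate. Our first result gives a polynomial one.

\begin{theorem}\label{t:AP}
Let $\Gr$ be a finite abelian group, $k\ge2$, and let $A\subseteq\Gr$ be nonempty. Put
\[
c(x)=\frac{|A\cap(A-x)\cap\dots\cap(A-(k-1)x)|}{|\Gr|}\,,\qquad
\d=\frac1{|\Gr|}\sum_{x\in\Gr}c(x)\,.
\]
Then
\begin{equation}\label{f:AP}
\cov(D_k(A))\le\cov(\{x ~:~ c(x)\ge\d/2\})\le(16/\d)^{2^k-2}\,.
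\end{equation}
In particular, every set $U$ with $\un(U)\ge(16/\d)^{2^k-2}$ contains an $x$ with $c(x)\ge\d/2$.
\end{theorem}

Thus universality, unlike Fourier uniformity, handles progressions of every length.

Bound \eqref{f:AP} has the right shape. Let $N_k(\a)$ be the least $M$ such that every subset of $\{1,\dots,M\}$ of size at least $\a M$ contains a nontrivial $k$--term progression. Let $K_k(\a)$ be the supremum of $\cov(D_k(A))$ over all sets $A$ of density at least $\a$ in a cyclic group. The group $\Z$ is allowed, with upper Banach density.

\begin{corollary}\label{c:equivalence}
For $k\ge3$ and $0<\a\le1/2$ one has
\[
N_k(2\a)\le K_k(\a)\le N_k(\a/2)^{2^{k+3}}\,.
\]
\end{corollary}

So every bound in Szemer\'edi's theorem is also a bound for covering numbers. For $k=3$, Behrend's example \cite{Beh} and Raghavan's refinement \cite{Rag} of the Kelley--Meka theorem \cite{KM} give
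\[
\log^2(1/\a)\ll\log K_3(\a)\le\log^{6+o(1)}(1/\a)\,,\qquad\a\to0\,.
\]
The quasipolynomial bounds for all $k$ announced in \cite{OA} transfer in the same way.

The method also applies to multidimensional and polynomial configurations. Let an abelian group $H$ act on a probability space $(\Omega,\mu)$ by measure preserving transformations $T^h$. For a measurable set $E$ and maps $P_1,\dots,P_s:\Gr\to H$ put
\begin{equation}\label{f:c_E}
c(x)=\mu\big(E\cap T^{-P_1(x)}E\cap\dots\cap T^{-P_s(x)}E\big)\,.
\end{equation}
We consider two cases:
\begin{itemize}
\item[(L)] $\Gr$ is finite or countable, and the $P_i$ are homomorphisms;
\item[(P)] $\Gr=\Z$, $H=\Z^l$, and the $P_i$ are polynomials of degree at most $d$.
\end{itemize}
In both cases the averages of $c$ along F{\o}lner sequences have a common limit $\d$, see Section \ref{s:def}.

\begin{theorem}\label{t:erg}
Let $c$ be given by \eqref{f:c_E} and suppose that $\d>0$. Then
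\[
\cov(\{x ~:~ c(x)\ge\d/2\})\le(16/\d)^{C}\,,
\]
where $C=2^{s+1}-2$ in case {\rm(L)}, and $C$ is a computable function of $s$ and $d$ in case {\rm(P)}.
\end{theorem}

By \cite{FK} and \cite{BL} one has $\d>0$ whenever $\mu(E)>0$ and $P_i(0)=0$ for all $i$.

These theorems follow from one statement, Theorem \ref{t:sampling}: the mean of a multiple correlation function can be estimated from its values on {\it any} translate of a small random sumset. The induction that proves it is modelled on Viola's proof \cite{Vi} that a sum of $d$ small--bias generators fools polynomials of degree $d$, which in turn builds on \cite{BV} and \cite{Lo}. We run it for Hilbert space valued functions and keep the supremum over translates inside the expectation. This removes all dependence on the group.

Our last theorem concerns higher sumsets. Put $\Delta_k(B)=\{(b,\dots,b) ~:~ b\in B\}\subseteq\Gr^k$. It was asked in \cite[Section 5]{Sh} whether $\cov(A^k-\Delta_k(A))$ is bounded for dense $A$. It is, and here the exponent can be found exactly.

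\begin{theorem}\label{t:higher}
Let $\Gr$ be a finite abelian group, $A\subseteq\Gr$, $|A|=\a|\Gr|>0$, and $k\ge1$. Then
\[
\cov(A^k-\Delta_k(A))\ll k^3\,\a^{-k}\log^2(2k/\a)\,.
\]
\end{theorem}

If $A$ is a subgroup, the left--hand side equals $\a^{-k}$.

In Section \ref{s:examples} we show that the question of \cite[Section 6]{Sh} on ratio sets has a negative answer. We fall short on the remaining question of that paper, about multiplicative subgroups. We show only that the proposed bound fails for very small subgroups, and we leave open the main case, that of subgroups of polynomial size.

\section{Definitions and notation}\label{s:def}

We write $[n]=\{1,\dots,n\}$. Logarithms are natural, and the constants in $\ll$ and $\gg$ are absolute. Hilbert spaces are real. Multisets are finite and nonempty, and their sums are taken with multiplicity, so that $|X+Y|=|X||Y|$. For a function $f$ on $\Omega$ we put $T^hf=f\circ T^h$.

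Let $F$ be a bounded function from $\Gr$ to a Hilbert space and let $X$ be a multiset in $\Gr$. Define
\[
\M_XF(x)=\frac1{|X|}\sum_{t\in X}F(x+t)\,.
\]
Then $\M_{X+Y}=\M_X\M_Y$. We say that $F$ {\it has mean} $\ov F$ if the quantity
\[
\err(F,X)=\sup_{x\in\Gr}\|\M_XF(x)-\ov F\|
\]
can be made arbitrarily small by a choice of $X$. Averaging does not increase the supremum norm, and so
\begin{equation}\label{f:err_sum}
\err(F,X+Y)\le\min\{\err(F,X),\,\err(F,Y)\}\,.
\end{equation}
It follows that the mean is unique, and that one multiset can serve finitely many functions at once. The functions having a mean form a translation invariant linear space. On this space the mean is linear and translation invariant, and $\err(\cdot,X)$ is a translation invariant seminorm. For real $F$ one has $\ov F\le\sup F$.

On a finite group every function has a mean, as we can take $X=\Gr$. For infinite groups, and only for them, we need the convergence theorem of Walsh \cite{Wa}, in the form proved by Zorin-Kranich \cite{ZK}.

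\begin{theorem}\label{t:Walsh}
In cases {\rm(L)} and {\rm(P)}, for any $f_1,\dots,f_s\in L^\infty(\mu)$, the averages of
\begin{equation}\label{f:F}
F(x)=\prod_{i=1}^sT^{P_i(x)}f_i
\end{equation}
converge in $L^2(\mu)$ along every F{\o}lner sequence in $\Gr$.
\end{theorem}

If $(\Phi_n)$ is a F{\o}lner sequence and the $x_n\in\Gr$ are arbitrary, then $\Phi_1,\Phi_1+x_1,\Phi_2,\Phi_2+x_2,\dots$ is a F{\o}lner sequence too. Hence $\M_{\Phi_n}F(x)$ converges to a constant uniformly in $x$. In other words, the function \eqref{f:F} has a mean.

\section{On sampling along sumsets}\label{s:sampling}

The next definition counts the applications of the Cauchy--Schwarz inequality needed to make a function constant.

\begin{definition}\label{d:order}
Let $\mathcal C_0$ be the set of constant functions $\Gr\to[-1,1]$. For $s\ge1$, a function $c:\Gr\to\R$ belongs to $\mathcal C_s$ if
\[
c(x)=\langle F(x),v\rangle\,,
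\]
where $v$ and all $F(x)$ lie in the unit ball of a Hilbert space, $F$ has a mean, and for every $h\in\Gr$ the function
\[
c_h(x):=\langle F(x),F(x+h)\rangle
\]
belongs to $\mathcal C_{s-1}$.
\end{definition}

Such a function has mean $\ov c=\langle\ov F,v\rangle$. Taking $F\equiv1$ in the Hilbert space $\R$ shows that $\mathcal C_0\subseteq\mathcal C_1$. By induction, $\mathcal C_s\subseteq\mathcal C_{s+1}$ for all $s$.

\begin{theorem}\label{t:sampling}
Let $\Gr$ be an abelian group, $s\ge0$, $\eps\in(0,1]$, and let $\mathcal F\subseteq\mathcal C_s$ be a finite family. There is a random multiset $X$, taking finitely many values, such that always
\[
|X|\le(8/\eps)^{2^{s+1}-2}\,,
\]
and $\E\,\err(c,X)\le\eps$ for every $c\in\mathcal F$.
\end{theorem}

\begin{proof}
We use induction on $s$. For $s=0$ take $X=\{0\}$.

Let $s\ge1$, and for each $c\in\mathcal F$ fix $F$ and $v$ as in Definition \ref{d:order}. By \eqref{f:err_sum} there is a multiset $Q$ with $\err(c,Q)\le\eps/8$ for all $c\in\mathcal F$. The family
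\[
\mathcal F'=\{c_h ~:~ c\in\mathcal F,\ h\in Q-Q\}
\]
is finite and lies in $\mathcal C_{s-1}$. The induction hypothesis, with $\eps^2/8$ in place of $\eps$, gives a random multiset $Y$ such that
\begin{equation}\label{f:Y}
|Y|\le(8/\eps)^{2^{s+1}-4}\qquad\mbox{and}\qquad
\E\,\err(c',Y)\le\eps^2/8\quad\mbox{for all } c'\in\mathcal F'\,.
\end{equation}
Note that this bound does not depend on $|\mathcal F'|$.

Let $Z$ consist of $m=\lceil4/\eps^2\rceil$ elements drawn uniformly from $Q$, independently of each other and of $Y$. Put $X=Y+Z$. Since $m\le(8/\eps)^2$, the size of $X$ is as claimed.

Fix $c\in\mathcal F$ and consider
\[
\psi(x)=\|\M_ZF(x)-\M_QF(x)\|^2\,.
\]
For each $x$ the vector $\M_ZF(x)$ is an average of $m$ independent vectors of norm at most one, each with expectation $\M_QF(x)$. Therefore
\begin{equation}\label{f:variance}
\E\,\psi(x)\le1/m\le\eps^2/4\qquad\mbox{for all }x\in\Gr\,.
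\end{equation}
Let $w$ be the uniform probability measure on $Z$ minus that on $Q$. It is supported on $Q$, it satisfies $\sum_t|w(t)|\le2$, and
\begin{equation}\label{f:psi}
\psi(x)=\sum_{t,t'}w(t)w(t')\,c_{t'-t}(x+t)\,.
\end{equation}
Thus $\psi$ has a mean. As $Z$ takes finitely many values, the mean commutes with the expectation, and \eqref{f:variance} gives $\E\,\ov\psi\le\eps^2/4$. Identity \eqref{f:psi} also shows that
\[
\err(\psi,Y)\le\sum_{t,t'}|w(t)||w(t')|\,\err(c_{t'-t},Y)\,.
\]
Since $w$ is independent of $Y$, we get $\E\,\err(\psi,Y)\le\eps^2/2$ from \eqref{f:Y}.

By the Cauchy--Schwarz inequality, for every $x\in\Gr$,
\[
|\M_{Y+Z}\,c(x)-\M_{Y+Q}\,c(x)|^2
\le\|\M_Y(\M_ZF-\M_QF)(x)\|^2
\le\M_Y\psi(x)\le\ov\psi+\err(\psi,Y)\,.
\]
The right--hand side does not depend on $x$. Moreover, $\err(c,Y+Q)\le\eps/8$ by \eqref{f:err_sum}. Hence
\[
\E\,\err(c,X)\le\frac\eps8+\Big(\E\,\ov\psi+\E\,\err(\psi,Y)\Big)^{1/2}
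\le\Big(\frac18+\frac{\sqrt3}2\Big)\eps<\eps\,.\qedhere
\]
\end{proof}

If $\Gr$ is finite, we may take $Q=\Gr$ at every step. Then $X$ is a sum of $s$ independent uniformly random multisets, and its distribution does not depend on $\mathcal F$.

\begin{corollary}\label{c:level}
If $c\in\mathcal C_s$ has mean $\d>0$, then
\[
\cov(\{x ~:~ c(x)\ge\d/2\})\le(16/\d)^{2^{s+1}-2}\,.
\]
\end{corollary}

\begin{proof}
Denote the set by $D$. Theorem \ref{t:sampling} with $\eps=\d/2$ yields a multiset $X$ of the stated size with $\M_Xc(x)\ge\d/2$ for all $x$. So every translate $x+X$ meets $D$, that is, $D-X=\Gr$.
\end{proof}

\section{Universality and multiple recurrence}\label{s:recurrence}

It remains to place multiple correlations in the classes $\mathcal C_s$. In the polynomial case this is Bergelson's PET induction \cite{Be}. We give the details because the bound has to be uniform in $h$.

\begin{lemma}\label{l:order}
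Let $f_0,\dots,f_s:\Omega\to[-1,1]$ be measurable, and let
\begin{equation}\label{f:corr}
c(x)=\int f_0\prod_{i=1}^sT^{P_i(x)}f_i\,d\mu\,.
\end{equation}
In case {\rm(L)} one has $c\in\mathcal C_s$. In case {\rm(P)} one has $c\in\mathcal C_\sigma$, where $\sigma$ is a computable function of $s$ and $d$.
\end{lemma}

\begin{proof}
For $s=0$ the function is constant. For $s\ge1$ take the Hilbert space $L^2(\mu)$, the vector $v=f_0$, and the function $F$ from \eqref{f:F}, which has a mean. Applying $T^{-P_1(x)}$ under the integral, we find
\begin{equation}\label{f:derived}
c_h(x)=\int f_1\prod_{i=2}^sT^{P_i(x)-P_1(x)}f_i\ \prod_{i=1}^sT^{P_i(x+h)-P_1(x)}f_i\,d\mu\,.
\end{equation}
In case (L) put $g_i=f_i\cdot T^{P_i(h)}f_i$. Then
\[
c_h(x)=\int g_1\prod_{i=2}^sT^{(P_i-P_1)(x)}g_i\,d\mu\,.
\]
This has the form \eqref{f:corr} with $s-1$ homomorphisms, and the claim follows by induction.

Now consider case (P). Factors with constant $P_i$ can be absorbed into $f_0$. Define the {\it weight} of the family as $u=(u_d,\dots,u_1)$, where $u_j$ is the number of distinct leading coefficients (vectors in $\mathbb Q^l$) among the $P_i$ of degree $j$. Weights are well ordered lexicographically. If $u=0$, then $c$ is constant.

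Otherwise, arrange that $P_1$ has the least positive degree $e$, and let $a_i$ be the leading coefficient of $P_i$. Consider the polynomials that $P_i$ contributes to \eqref{f:derived}. If $\deg P_i>e$, they have the same degree and leading coefficient as $P_i$. If $\deg P_i=e$ and $a_i\ne a_1$, they have degree $e$ and leading coefficient $a_i-a_1$. In the remaining case their degree is less than $e$. So $u_j$ is unchanged for $j>e$, while $u_e$ drops by one. Thus, for every $h$, the function $c_h$ has the form \eqref{f:corr} with at most $2s$ polynomials and a smaller weight.

Define $\sigma(s,0)=0$ and
\[
\sigma(s,u)=1+\max\Big\{\sigma(2s,u') ~:~ u'<u,\ \sum_ju'_j\le2s\Big\}\,.
\]
The maximum is over a finite set. Induction on $u$, for all $s$ simultaneously, shows that $\sigma(s,u)$ is finite, and that $c\in\mathcal C_{\sigma(s,u)}$ for every family of weight $u$ with at most $s$ members. It remains to take the maximum over the finitely many $u$ with $\sum_ju_j\le s$.
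\end{proof}

\begin{proof}[Proof of Theorems \ref{t:AP} and \ref{t:erg}]
Theorem \ref{t:erg} follows from Corollary \ref{c:level} and Lemma \ref{l:order} with $f_0=\dots=f_s=1_E$. Estimate \eqref{f:AP} is its special case in which $\Gr$ acts on itself by translations, $s=k-1$ and $P_i(x)=ix$. The last assertion of Theorem \ref{t:AP} follows from \eqref{f:cov_un}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:equivalence}]
We begin with the upper bound. Let $A$ have density at least $\a$ in a cyclic group $\Gr$. There are an action of $\Gr$ and a set $E$ with $\mu(E)\ge\a$ such that
\[
c(x)=\mu\big(E\cap T^{-x}E\cap\dots\cap T^{-(k-1)x}E\big)
\]
vanishes outside $D_k(A)$. For finite $\Gr$ take $E=A$, and for $\Gr=\Z$ use Furstenberg's correspondence principle \cite{Fu}.

We bound the mean $\d$ of $c$ from below by the averaging argument of Varnavides \cite{Va}. Put $M=N_k(\a/2)$. A singleton contains no nontrivial progression, so $M>2/\a$. Also $M\ge3$.

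Fix $x\in\Gr$. The points $\omega$ for which $\{j\in[M] ~:~ T^{jx}\omega\in E\}$ has at least $\a M/2$ elements form a set of measure at least $\a/2$. For each such $\omega$ this set of indices contains a $k$--term progression, with first term and difference in $[M]$. Hence
\[
M\sum_{j=1}^Mc(jx)\ge\a/2\,.
\]
The subgroup $j\Gr$ has index at most $j$, and $c\ge0$. So the mean of $x\mapsto c(jx)$ is at most $j\d$, and therefore $M^3\d\ge\a/2$. This gives $16/\d\le16M^4\le M^7$. By Theorem \ref{t:erg} we conclude that $\cov(D_k(A))\le M^{2^{k+3}}$.

For the lower bound put $M=N_k(2\a)-1$, and choose $A\subseteq[M]$ of size at least $2\a M$ without nontrivial $k$--term progressions. View $A$ as a subset of $\Z/2M\Z$, where it has density at least $\a$. A congruence $a+a''\equiv2a'\pmod{2M}$ between elements of $[M]$ is an equality. Thus $D_k(A)=\{0\}$, and $\cov(D_k(A))=2M\ge N_k(2\a)$.
\end{proof}

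\section{On covering numbers of higher sumsets}\label{s:higher}

For higher sumsets one can sample twice. The first sample reduces the problem to a family of boxes whose size does not depend on the group. The second sample meets all these boxes.

\begin{theorem}\label{t:boxes}
Let $\Gr$ be a finite abelian group, and let $A_1,\dots,A_k,B\subseteq\Gr$ have positive densities $\a_1,\dots,\a_k,\beta$. Put $\rho=\a_1\cdots\a_k$. Then
\[
\cov(A_1\times\dots\times A_k+\Delta_k(B))\ll\frac{k^2}\rho\Big(k+\log\frac1\rho\Big)\log\frac{2k}\beta\,.
\]
\end{theorem}

\begin{proof}
Denote the set by $S$. Put $r=\lceil4k^2\log(2k/\beta)\rceil$ and $m_i=\lceil(1+1/k)r/\a_i\rceil$. As $r\ge k$, we have $m_i/r\le(1+2/k)/\a_i$, and so
\begin{equation}\label{f:box_density}
\prod_{i=1}^k\frac{m_i}r\le\frac{e^2}\rho\,.
\end{equation}

For each $i$ choose $t_i(1),\dots,t_i(m_i)\in\Gr$ uniformly and independently. Call $y\in\Gr$ {\it $i$--poor} if $y+t_i(j)\in A_i$ for fewer than $r$ values of $j$. For a fixed $y$ the number of such $j$ is binomial, with expectation at least $(1+1/k)r$. By Chernoff's inequality, $y$ is $i$--poor with probability at most
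\[
\exp\Big(-\frac r{2k(k+1)}\Big)\le\frac\beta{2k}\,.
\]
So we can fix the $t_i(j)$ in such a way that, for each $i$, at most $|B|/2k$ elements are $i$--poor.

Let $x=(x_1,\dots,x_k)\in\Gr^k$ be arbitrary. There is $b\in B$ such that, for every $i$, the element $x_i-b$ is not $i$--poor. Hence there are sets $J_i\subseteq[m_i]$ of size $r$ with
\begin{equation}\label{f:box}
x+(t_1(j_1),\dots,t_k(j_k))\in S\qquad\mbox{for all }(j_1,\dots,j_k)\in J_1\times\dots\times J_k\,.
\end{equation}
By \eqref{f:box_density}, every box $J_1\times\dots\times J_k$ with sides of size $r$ has density at least $\rho/e^2$ in $[m_1]\times\dots\times[m_k]$. The number of these boxes is at most
\[
\prod_{i=1}^k(em_i/r)^r\le e^L\,,\qquad L=r\big(k+2+\log(1/\rho)\big)\,.
\]
By the union bound, $\lfloor e^2L/\rho\rfloor+1$ random points of $[m_1]\times\dots\times[m_k]$ meet all the boxes with positive probability. Let $X\subseteq\Gr^k$ be the image of such a collection of points under $(j_i)\mapsto(t_i(j_i))$. By \eqref{f:box}, every translate $x+X$ meets $S$. Thus $S-X=\Gr^k$.
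\end{proof}

Theorem \ref{t:higher} is the case $A_1=\dots=A_k=A$ and $B=-A$.

\section{Some examples and ratio sets}\label{s:examples}

For a sumset of two dense sets, a typical set of shifts of bounded size gives a covering \cite[Section 5]{Sh}. Our first example shows that in Theorem \ref{t:AP} the shifts need additive structure.

\begin{example}\label{e:quadric}
Let $\Gr=\F_3^n$, $q(x)=x_1^2+\dots+x_n^2$ and $A=\{q=0\}$, a set of density $1/3+o(1)$. From $q(a)-2q(a+x)+q(a+2x)=2q(x)$ we get $D_3(A)\subseteq A$. In particular, $D_3(A)$ misses the Fourier uniform set $\{q=1\}$.

Let $t_0,\dots,t_m$ be affinely independent, with $m<n/2$. The equations $q(x-t_i)=q(x-t_0)$, $i\in[m]$, are linear and independent. They define an affine subspace of dimension greater than $n/2$. Its direction is not totally isotropic, so it contains a point $x$ with $q(x-t_0)\ne0$. This point lies in none of the sets $D_3(A)+t_i$.
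\end{example}

We turn to $\F_p$, and write $\cov^+$ for the additive covering number. Suppose that $A$, $B$, $(A/B)^c$ and $(A-B)^c$ all have size $\gg p$. Shkredov \cite[Section 6]{Sh} asked whether $\cov^+(A/B)$ and $\cov^+((A-B)^{-1})$ must then both be $\gg\log p$, at least when $A=B$. He proved bounds of this kind for popular products and sums. The answer is no.

\begin{proposition}\label{p:ratio}
For every large prime $p\equiv1\pmod{840}$ there is $A\subseteq\F_p^*$ with
\[
|A|,\ |(A/A)^c|,\ |(A-A)^c|\gg p\qquad\mbox{and}\qquad\cov^+(A/A)=2\,.
\]
\end{proposition}

\begin{proof}
Let $R$ be the set of nonzero squares and $\chi$ the quadratic character. By quadratic reciprocity, $[8]\subseteq R$. Let $n<\sqrt p+1$ be the least non--residue. Write $I_\eta$ for the set of residues of the integers in $[-\eta p,\eta p]$, and put
\[
S=[8]\cup n\cdot[8]\,,\qquad\Lambda=S/S\,,\qquad
\mathcal B_\eta=\{x ~:~ \Lambda x\subseteq I_\eta\}\,.
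\]
Let $C$ be the set of non--residues $z$ such that $z$ and $z^{-1}$ both lie in $\mathcal B_{1/100}$. Then $C=C^{-1}$ and $SC\subseteq\Lambda C\subseteq I_{1/100}$.

We first check that $|C|\gg p$. The Bohr set $\mathcal B=\mathcal B_{1/200}$ has bounded dimension, so $|\mathcal B|\gg p$. The function $w(x)=|\mathcal B\cap(\mathcal B+x)|/|\mathcal B|$ takes values in $[0,1]$ and is supported on $\mathcal B_{1/100}$. Its Fourier coefficients are nonnegative and sum to one, and the constant coefficient is $|\mathcal B|/p$. The standard bounds for Gauss, Kloosterman and Sali\'e sums now give
\[
2|C|\ge\sum_{z\ne0}(1-\chi(z))\,w(z)\,w(z^{-1})=\frac{|\mathcal B|^2}p+O(\sqrt p)\gg p\,.
\]

Put $P=R\cap I_{1/8}$ and $A=(P\setminus SC)\cup S$. By the P\'olya--Vinogradov inequality, $|A|\ge(1/8-1/50-o(1))p$. Since $A\subseteq I_{1/8}$, we have $|(A-A)^c|\gg p$.

Next, $A/A$ misses $C\setminus\Lambda$. Indeed, let $z=a/a'\in C$ with $a,a'\in A$. As $z$ is a non--residue, at least one of $a,a'$ lies in $S$. The other one then lies in $SC$, and hence in $S$ as well. So $z\in\Lambda$. It follows that $|(A/A)^c|\gg p$.

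Finally, let $z\ne0$, and choose $u\in\{1,n\}$ with $u/z\in R$. By Dirichlet's approximation theorem, $ju/z\in I_{1/8}$ for some $j\in[8]$. So $s/z\in P$ for $s=ju\in S$. If $s/z\notin SC$, then $z=s/(s/z)\in A/A$. Otherwise $z\in\Lambda C\subseteq I_{1/100}$. Thus $A/A$ contains the complement of $I_{1/100}$, and two translates of this complement cover $\F_p$.
\end{proof}

The other question of \cite[Section 6]{Sh} asks whether $\cov^+(\Gamma)\gg_\eps p|\Gamma|^{-1}\log|\Gamma|$ for multiplicative subgroups $\Gamma$ with $|\Gamma|<p^{1-\eps}$. Some lower bound on $|\Gamma|$ has to be added.

\begin{example}
Fix an odd prime $t$ and let $p\equiv1\pmod t$ tend to infinity. Let $\Gamma$ be generated by an element $g$ of order $t$. A fixed nonzero integer polynomial of degree at most $t-2$ has nonzero resultant with the $t$-th cyclotomic polynomial. So it does not vanish at $g$ once $p$ is large. By Weyl's criterion, the points $(\theta g^i/p)_{0\le i\le t-2}$, $\theta\in\F_p^*$, become equidistributed in $(\R/\Z)^{t-1}$.

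Choose $\theta$ for which the $i$-th coordinate is within $1/(2t-2)$ of $i/(t-1)$ for every $i$. All gaps of $\theta\Gamma$ are then at most $2p/(t-1)$, whence
\[
\cov^+(\Gamma)=\cov^+(\theta\Gamma)\le\frac{2p}{|\Gamma|-1}+1\,.
\]
\end{example}

\section{Concluding remarks}

In \cite[Section 4]{Sh} the universality of a dense set is bounded when the set avoids one linear equation. Corollary \ref{c:equivalence} gives such a bound for a system of equations. If $A\subseteq\Z/N\Z$ has density $\a\le1/2$ and contains no configuration $x,\,a,\,a+x,\dots,a+(k-1)x$, where $k\ge3$, then $A$ misses $D_k(A)$. By \eqref{f:cov_un},
\[
\un(A)<N_k(\a/2)^{2^{k+3}}\,.
\]

The exponent $2^k-2$ in Theorem \ref{t:AP} appears because every step of the induction squares the required accuracy. We know of no example in which the exponent has to grow with $k$. Bound \eqref{f:Ruzsa} and Theorem \ref{t:higher} suggest the following.

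\begin{question}
In the notation of Theorem \ref{t:AP}, does $\cov(D_k(A))\le\d^{-1}\log^{O_k(1)}(3/\d)$ always hold?
\end{question}

\begin{thebibliography}{99}

\bibitem{ABS} N. Alon, B. Bukh, B. Sudakov. Discrete Kakeya-type problems and small bases. {\it Israel J. Math.} 174 (2009).

\bibitem{Beh} F. A. Behrend. On sets of integers which contain no three terms in arithmetical progression. {\it Proc. Nat. Acad. Sci. USA} 32 (1946).

\bibitem{Be} V. Bergelson. Weakly mixing PET. {\it Ergodic Theory Dynam. Systems} 7 (1987).

\bibitem{BL} V. Bergelson, A. Leibman. Polynomial extensions of van der Waerden's and Szemer\'edi's theorems. {\it J. Amer. Math. Soc.} 9 (1996).

\bibitem{BV} A. Bogdanov, E. Viola. Pseudorandom bits for polynomials. {\it SIAM J. Comput.} 39 (2010).

\bibitem{Fu} H. Furstenberg. Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions. {\it J. Analyse Math.} 31 (1977).

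\bibitem{FK} H. Furstenberg, Y. Katznelson. An ergodic Szemer\'edi theorem for IP-systems and combinatorial theory. {\it J. Analyse Math.} 45 (1985).

\bibitem{JP} A. Jamneshan, M. Pan. Uniform syndeticity in multiple recurrence. arXiv:2208.02833.

\bibitem{KM} Z. Kelley, R. Meka. Strong bounds for 3-progressions. {\it Proc. FOCS} 2023.

\bibitem{Lo} S. Lovett. Unconditional pseudorandom generators for low-degree polynomials. {\it Theory Comput.} 5 (2009).

\bibitem{OA} OpenAI. Quasipolynomial bounds for arithmetic progressions. Preprint, 2026.

\bibitem{Rag} R. Raghavan. Improved bounds for 3-progressions. arXiv:2603.27045.

\bibitem{Ruzsa} I. Z. Ruzsa. An analog of Freiman's theorem in groups. {\it Ast\'erisque} 258 (1999).

\bibitem{Sh} I. D. Shkredov. On universal sets and sumsets. arXiv preprint, April 2024.

\bibitem{ST} C. L. Stewart, R. Tijdeman. On infinite-difference sets. {\it Canad. J. Math.} 31 (1979).

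\bibitem{Va} P. Varnavides. On certain sets of positive density. {\it J. London Math. Soc.} 34 (1959).

\bibitem{Vi} E. Viola. The sum of $d$ small-bias generators fools polynomials of degree $d$. {\it Comput. Complexity} 18 (2009).

\bibitem{Wa} M. N. Walsh. Norm convergence of nilpotent ergodic averages. {\it Ann. of Math.} 175 (2012).

\bibitem{ZK} P. Zorin-Kranich. Norm convergence of multiple ergodic averages on amenable groups. {\it J. Analyse Math.} 130 (2016).

\end{thebibliography}

\end{document}
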